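# Two-Sided Bounds on the Universal Relations for Neutron Stars from a Relativistic Radau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic accounts of the I–Love relation of neutron stars rest on model equations of state or on expansions whose remainders are not controlled. We bound the relation from both sides in full general relativity, without expanding in the compactness or in any property of the interior. In suitable variables, the equations for slow rotation and static tides lose their dependence on the sound speed, and Radau's transformation from the Newtonian theory of figures becomes exact. For any barotropic equation of state, a star that meets three explicit conditions on its field strength and central concentration has a moment of inertia between two closed-form functions of its tidal deformability. The deviation from a single curve is at most 4.4% in a class that admits strong first-order phase transitions, and this number cannot be reduced below 3.1%. In a smoother class it is at most 2.7%. At Newtonian order we also prove that the single polytrope gives the lowest I–Love curve, to within 0.06%, among all continuous equations of state whose local polytrope index does not exceed its own. This confines the Newtonian I–Love relation to ±0.48% for any number of segments with realistic indices.

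## I. Introduction

The dimensionless moment of inertia $\bar I$, tidal deformability $\bar\lambda$, and spin-induced quadrupole moment $\bar Q$ of a neutron star determine one another almost independently of the equation of state (EoS) [1,2]. Most of the evidence comes from sampling EoS [3]. A sample cannot limit the deviation for an EoS that it does not contain.

The universality has been attributed to the self-similarity of isodensity surfaces [4] and to the proximity of the incompressible limit [5], about which the relation is stationary at leading order [6,7]. Model density profiles [8] and the linear response to a change of the EoS [9] have also been studied. Recent papers examine the Newtonian limit in detail [10,11].

Kamata, Minamiguchi, and Minato [12] expanded the relativistic solution for piecewise polytropes in the compactness and in two integration constants that carry information from the inner segments. They found a half-spread of about 1% among single polytropes with $\gamma=d\log\epsilon/d\log p$ between 0.2 and 0.6, and argued that the inner segments are progressively forgotten. Their series are formal, and the regime in which the two constants are small is selected by its agreement with the observed universality. They obtain no bound for a star with several segments, and they leave open a quantitative criterion for phase transitions.

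The rigorous results closest to ours are Newtonian. Radau's transformation of Clairaut's equation links the moment of inertia to the Love number [13]. Ragazzo [14] proved that, for any nonincreasing density,

$$
\Big[\tfrac12 j^{3/2}(5-3j)\Big]^{2/5}\le\sigma\le f_{\rm m}\equiv\frac{35}{39}\Big(\frac{21}{16}\Big)^{2/5}\simeq1.00056 .
\tag{1}
$$

Here $j=5I/(2MR^2)$, and $\sigma$ is $\bar I/\bar\lambda^{2/5}$ divided by its uniform-density value. The upper bound is very tight. The lower bound allows a deviation of 8% already at the value of $j$ of the $\gamma=1/2$ polytrope. The difficulty therefore lies on the lower side, and we know of no two-sided bound in general relativity.

We obtain three results.

1. An exact relativistic form of Radau's transformation confines $\bar I$ to a closed-form band at given $\bar\lambda$, Eq. (19). No parametrization of the EoS is used.
2. At Newtonian order, the reduction to a single polytrope proposed in Ref. [12] becomes an inequality, Eq. (21). It is optimal to within 0.06% and requires no integration constant to be small.
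3. An inequality on the density, Eq. (27), gives a sufficient condition under which first-order transitions preserve the band.

Section II sets up the equations and Sec. III develops the comparison argument. Sections IV–VI contain the three results. Section VII discusses their scope, and Sec. VIII concludes. We set $G=c=1$.

## II. Formulation

### A. Equation of state and flow variable

The star is a perfect fluid with a regular center, mass $M$, radius $R$, and compactness $C=M/R$. The energy density $\epsilon(p)$ is positive for $p>0$, nondecreasing, and piecewise smooth. It may have finitely many jumps. In particular $\epsilon\le\bar\epsilon\equiv3m/(4\pi r^3)$.

The flow variable $m/r$ of Ref. [12] is not monotonic in a star whose surface density vanishes. We use instead the logarithm $t$ of the isotropic radius,

$$
dt=\frac{dr}{rs},\qquad s=\sqrt{1-2m/r}.
$$

A prime denotes $d/dt$, and the center is at $t=-\infty$. The background is described by

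$$
b=\frac{m+4\pi r^3p}{rs},\qquad B=s+b\equiv1+\beta,\qquad U=3s\,\frac{\epsilon+3p}{\bar\epsilon+3p}.
\tag{2}
$$

Hydrostatic equilibrium reads $p'=-(\epsilon+p)b$, so $b$ measures the local strength of gravity. Since $B^2=1+b^2+8\pi r^2p$ and $s\le1$,

$$
0\le U\le3,\qquad \sqrt{1+b^2}-1\le\beta\le b .
\tag{3}
$$

### B. Coupled differential equations

Let $\omega$ be Hartle's frame-dragging function [15] and $H$ the static quadrupolar tidal perturbation [16]. Define $z$ and $\ell$ by

$$
z=\frac{H'}{H}+2B-U,\qquad e^{-\ell}=s-b+\frac{\omega'}{2\omega}.
\tag{4}
$$

Appendix A shows that the standard equations imply

$$
b'=(U-B)\,b,\qquad B'=B^2-1-2b^2,
\tag{5}
$$

$$
z'=4-z^2+(3B-2U)\,z,
\tag{6}
$$

$$
\ell'=2e^{-\ell}-e^{\ell}-B+4b .
\tag{7}
$$

The sound speed has dropped out. The functions $b,B,z,\ell$ are continuous across density jumps and across the surface, and the equations hold in the exterior with $U=0$. For $B=1$, Eq. (6) is the Clairaut–Radau equation for the Radau parameter $z-1$.

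### C. Boundary conditions and observables

At the center, $(b,B,U,z,\ell)\to(0,1,3,1,0)$. In the exterior, $B=\sqrt{1+b^2}$, $s=B-b$, and $M/r=sb$. The observables $\bar I=I/M^3$ and $\bar\lambda=2k_2/(3C^5)$ can be read off at *any* exterior point (Appendix A):

$$
\frac1{15\bar\lambda}=\frac{b^5}{4B-z}-\int_0^b\frac{x^4\,dx}{\sqrt{1+x^2}},
\tag{8}
$$

$$
\bar I=\mathcal I(b,\ell)\equiv\frac{1-(B-2b)e^{\ell}}{s^3b^3\,[\,2+(B+b)e^{\ell}\,]} .
\tag{9}
$$

The integral equals $\frac18[b(2b^2-3)B+3\,\mathrm{arsinh}\,b]$. The function $\mathcal I$ decreases with $\ell$.

## III. Comparison analysis and the Radau factor

We repeatedly use the following comparison principle. Suppose that $X'=-qX+F$, that $X$ is bounded near the center, and that $q$ exceeds a positive constant there. Then

$$
X(t)=\int_{-\infty}^t F(t_1)\exp\Big(-\int_{t_1}^t q\Big)\,dt_1 ,
$$

so $X$ has the sign of $F$ whenever $F$ has a fixed sign. For example, Eq. (6) can be written as

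$$
(z-1)'=-(z+4)(z-1)+(3B+3-2U)z .
$$

By Eq. (3) the last term is nonnegative while $z>0$. Hence $z\ge1$ in every star.

### A. The class of stars

Some limit on the central concentration is unavoidable, because very soft stars violate the I–Love relation. Fix two numbers

$$
\tfrac{64}{25}\le z_0\le\tfrac{25}{9},\qquad 0\le\kappa\le2 .
$$

In the exterior $z'\ge(4-z)(1+z)$. If $z(R)\le z_0$, there is therefore a unique point $t_0$, at or outside the surface, where $z=z_0$. We say that a star belongs to the class $\mathcal S(z_0,\kappa)$ if

- **(a)** $b\le2/5$ everywhere;
- **(b)** $z(R)\le z_0$;
- **(c)** $z-1\le\max\{\tfrac12,\ (z_0-1)e^{\kappa(t-t_0)}\}$ for all $t\le t_0$.

At the surface, condition (a) means $C\lesssim0.27$. By Eq. (8), condition (b) is a lower limit on $k_2$ at given $C$. For $\kappa=0$, condition (c) says only that $z\le z_0$ inside the star. Section VI derives (c) from conditions on the background.

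We evaluate the observables at $t_0$. This removes the stellar radius from the problem.

### B. The Radau factor and memory loss

Let $L$ be the solution of

$$
L'=-\big(3-\tfrac12\beta\big)L+4b
\tag{10}
$$

that vanishes at the center, where $L/b\to4/5$. Define the Radau factor $V$ by

$$
L=\tfrac45\,b\sqrt z\;V .
\tag{11}
$$

Equations (5) and (6) give $(\log b\sqrt z)'=\frac12(B+4/z-z)$, in which $U$ has canceled. In the equation for $V$, the function $B$ cancels as well:

$$
V'=\frac5{\sqrt z}-\Gamma(z)\,V,\qquad \Gamma(z)=\frac12\Big(7+\frac4z-z\Big).
\tag{12}
$$

This exact equation has the same form as in Newtonian gravity. In that limit $I/(MR^2)=(2-L/b)/3$ at the surface, and setting $V=1$ gives the Darwin–Radau approximation [13].

The solution of Eq. (12) is a weighted average,

$$
V(t_0)=\int_0^1\frac{dw}{\psi(z)},\qquad \psi=\frac{\sqrt z\,\Gamma}{5},\qquad w(t)=\exp\Big(-\int_t^{t_0}\Gamma\Big).
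\tag{13}
$$

In our class $\Gamma\ge\Gamma_0\equiv\Gamma(z_0)>2.8$. A core whose isotropic radius is a fraction $x$ of that at $t_0$ thus has weight at most $x^{\Gamma_0}$, whatever its EoS. This is a nonperturbative counterpart of the memory loss described in Ref. [12].

**Lower bound on $V$.** With $x=\sqrt z$, we have $d\psi/dx=-(x^2-1)(3x^2-4)/(10x^2)$. On $z\ge1$, Radau's function $\psi$ therefore has its maximum $26/(15\sqrt3)$ at $z=4/3$. Hence $V(t_0)\ge15\sqrt3/26$.

**Upper bound on $V$.** Write Eq. (12) as

$$
(V-1)'=\Xi-\Gamma\,(V-1),\qquad \Xi=\frac{(x-1)^2(x^2+2x-4)}{2x^2}.
\tag{14}
$$

The source $\Xi$ is nonpositive for $z\le3/2$. The ratio $\Xi/(z-1)^2$ increases on $1\le x\le5/3$, because its derivative has the sign of $4+7x-3x^2-x^3$. Condition (c) therefore gives $\Xi\le\Xi_0e^{2\kappa(t-t_0)}$, where $\Xi_0=\Xi(z_0)$. By comparison,

$$
V-1\le\frac{\Xi_0}{\Gamma_0+2\kappa}\,e^{2\kappa(t-t_0)} .
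$$

Finally, $(L/b)'=4-(2+U-\frac32\beta)L/b\ge4-5L/b$, so $L/b\ge4/5$. Collecting these bounds, we have

$$
\tfrac45\le \frac Lb\le k_+\quad(t\le t_0),\qquad \frac Lb\ge k_-\quad(t=t_0),
\tag{15}
$$

where

$$
k_+=\frac45\sqrt{z_0}\,\Big(1+\frac{\Xi_0}{\Gamma_0+2\kappa}\Big),\qquad k_-=\frac{6\sqrt3}{13}\sqrt{z_0}.
\tag{16}
$$

The constant $k_+$ increases with $z_0$ and decreases with $\kappa$. It lies between 1.302 and 1.413.

### C. From the Radau factor to frame dragging

Equation (10) agrees with Eq. (7) at first order in the field. To control the difference at finite field strength, define

$$
\begin{aligned}
\ell_+(L,\beta)&=L-\frac\beta5+aL^2-\frac{L^3}6,\qquad a=0.47-\frac1{2k_+},\\
\ell_-(L,\beta)&=L-\frac\beta5-\frac{\beta L}6-\frac{L^2}{56}-0.085\,L^3 .
\end{aligned}
\tag{17}
$$

The decimal coefficients are exact. Appendix B shows, using only Eqs. (3), (5), (10), (15), and condition (a), that $\ell_+$ is a supersolution and $\ell_-$ a subsolution of Eq. (7). Therefore

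$$
\ell_-(L,\beta)\le\ell\le\ell_+(L,\beta)\qquad(t\le t_0).
\tag{18}
$$

These inequalities contain no truncation error.

## IV. Result for the I–Love relation: a band in full general relativity

**Result 1.** *Consider a star in $\mathcal S(z_0,\kappa)$ with tidal deformability $\bar\lambda$. Let $b\in(0,2/5]$ solve Eq. (8) with $z=z_0$, and let $\beta=\sqrt{1+b^2}-1$. Then*

$$
\bar I_-\equiv\mathcal I\big(b,\ell_+(k_+b,\beta)\big)\ \le\ \bar I\ \le\ \mathcal I\big(b,\ell_-(k_-b,\beta)\big)\equiv\bar I_+ .
\tag{19}
$$

*For given $(z_0,\kappa)$, both bounds are functions of $\bar\lambda$ alone. Moreover,*

$$
\Big|\log\big(\bar I\big/\sqrt{\bar I_+\bar I_-}\big)\Big|\le\Delta,
\tag{20}
$$

*with the following values of $\Delta$, independent of $\bar\lambda$.*

| | $\kappa=2$ | $\kappa=0$ |
|---|---|---|
| $z_0=64/25$ | 0.027 | 0.044 |
| $z_0=25/9$ | 0.038 | 0.072 |

*Proof.* At $z=z_0$, the derivative of the right-hand side of Eq. (8) with respect to $b$ is $b^4(5\nu-4\nu^2b^2/B-1/B)$, where $\nu=1/(4B-z_0)$ lies between 0.57 and 0.82. This is positive, so the root is unique and equals $b(t_0)$.

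At $t_0$, Eq. (15) gives $k_-b\le L\le k_+b$. Both functions in Eq. (17) increase with $L$ in this range, and $\mathcal I$ decreases with $\ell$. Equations (9) and (18) then give Eq. (19). The values of $\Delta$ are derived in Appendix C. ∎

Table I evaluates the closed forms. The empirical fit of Ref. [1] lies inside the band at each point.

**Table I.** The bounds (19) for $z_0=64/25$.

| $b$ | $\bar\lambda$ | $\bar I_-$ ($\kappa=0$) | $\bar I_-$ ($\kappa=2$) | $\bar I_+$ | Fit of Ref. [1] |
|---|---|---|---|---|---|
| 0.15 | 1848 | 17.81 | 18.43 | 19.33 | 18.79 |
| 0.20 | 452 | 12.08 | 12.45 | 13.08 | 12.69 |
| 0.25 | 154 | 9.26 | 9.52 | 10.00 | 9.70 |
| 0.30 | 64.6 | 7.66 | 7.86 | 8.24 | 8.00 |

The stars in these classes differ widely in structure. For $z_0=64/25$, the Newtonian Love number ranges from 0.20 to 0.75.

For $\kappa=0$, the lower bound is sharp in the Newtonian limit. Take a small uniform core surrounded by an envelope in which $U$ has the constant value $(3+4/z_0-z_0)/2$. Then $z$ rises monotonically toward $z_0$. As the core shrinks, the surface value of $L/b$ tends to $4/\Gamma_0=k_+$.

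For $z_0=64/25$, this limit has $\log\sigma=-0.0627$, while the uniform star has $\log\sigma=0$. No reference curve can therefore bring the constant 0.044 below 0.031.

## V. Result for the $\gamma$ dependence: the single polytrope as the extreme case

At Newtonian order, conditions (a)–(c) can be replaced by one condition on the EoS. Following Ref. [12], write $M_0=\log\bar I-\frac25\log\bar\lambda$, and let $M_0(\gamma)$ be its value for the single polytrope $\epsilon\propto p^\gamma$. Then $M_0=M_0(0)+\log\sigma$, with $M_0(0)=\log(2^{7/5}/5)$.

**Result 2.** *Let $\epsilon(p)$ be continuous with $0\le d\log\epsilon/d\log p\le\gamma_*$, where $0<\gamma_*<3/4$. Every Newtonian star with this EoS satisfies*

$$
M_0(\gamma_*)-\delta\ \le\ M_0\ \le\ M_0(0)+\delta,\qquad \delta=\log f_{\rm m}<5.6\times10^{-4}.
\tag{21}
$$

*Its Love number is at least that of the polytrope $\gamma_*$.*

The upper bound is Ragazzo's, Eq. (1), and is recovered along the way. The lower bound is the new statement. Since the polytrope itself is admissible, it cannot be improved by more than $\delta$.

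### A. The deviation as an average

In the Newtonian limit, $t=\log r$, $B=1$, and $U=d\log m/dt$. Equation (6) keeps $z$ in $[1,4)$. Set

$$
\theta^5=\frac{2(4-z)}{3(1+z)},\qquad Z=\tfrac25\,mr^2\theta^2 .
$$

At the surface $\theta^5=4k_2/3$, so $\sigma=I/Z(R)$. Equation (6) gives

$$
\frac{dz}{d\log m}=\frac{(4-z)(1+z)}U-2z,\qquad
\frac{d\log Z}{d\log m}=A(z)\equiv1+\frac{4z}{(4-z)(1+z)} .
\tag{22}
$$

The function $A$ is increasing. Using $dI=\frac23r^2dm$ and $\zeta=Z/Z(R)$, we find

$$
\sigma=\int_0^1f\,d\zeta,\qquad \frac1f=\frac35\theta^2A=\frac{32\theta^{-3}+111\theta^2-18\theta^7}{125}.
\tag{23}
$$

The derivative of $1/f$ with respect to $\theta$ is a positive multiple of $(1-\theta^5)(21\theta^5-16)$. As $z$ increases, $f$ therefore rises from 1 to its maximum $f_{\rm m}$ and then decreases. This gives $\sigma\le f_{\rm m}$. It also gives

$$
f(z)\ge\min\{1,f(z_*)\}\ge f(z_*)/f_{\rm m}\qquad\text{whenever }1\le z\le z_* .
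\tag{24}
$$

### B. Comparison with the polytrope

An asterisk marks quantities of the polytrope $\gamma_*$. By continuity in $\gamma_*$, we may assume that the local index obeys $\gamma\le\gamma_1<\gamma_*$. We use the homology variables $U$ and $W=-d\log p/dt$ [17], together with $\varpi=U/W=4\pi r^4p/m^2$. They satisfy

$$
\begin{aligned}
U'&=U\mathcal P, &\mathcal P&=3-U-\gamma W,\\
W'&=W\mathcal Q, &\mathcal Q&=U-1+(1-\gamma)W,\\
\varpi'&=\varpi(4-2U)-U .
\end{aligned}
\tag{25}
$$

*Step 1: monotonicity along the polytrope.* Near its center, $\mathcal P<0<\mathcal Q$. At a zero of $\mathcal Q$ we would have $U<1$ and $\mathcal Q'=U[3-U-n(1-U)]>0$, where $n=\gamma_*/(1-\gamma_*)<3$. So $\mathcal Q$ stays positive. At a zero of $\mathcal P$ we would have $\mathcal P'=-\gamma_*W\mathcal Q<0$, so $\mathcal P$ stays negative.

Thus $U_*$ decreases, and $\varpi_*$ decreases from $\infty$ to 0. Hence $U_*=\mathcal U(\varpi_*)$ for an increasing function $\mathcal U$. Differentiating Eq. (6) gives $z_*''=(3-2z_*-2U_*)z_*'-2U_*'z_*$, so $z_*'\ge0$ by comparison.

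*Step 2: the given star has $U>\mathcal U(\varpi)$.* For $r_1<r$, the hypothesis gives $\epsilon(r_1)/\epsilon(r)\le[p(r_1)/p(r)]^{\gamma_1}$. Averaging over a small central ball, in which $p_c-p\propto r^2$ to leading order, yields

$$
3-U\le\frac{9\gamma_1}{5\varpi}\,[1+o(1)].
$$

The polytrope satisfies this as an equality with $\gamma_*$ in place of $\gamma_1$. The claim therefore holds near the center. At a first point of contact, Eq. (25) would give $[U-\mathcal U(\varpi)]'=(\gamma_*-\gamma)U^2/\varpi>0$, which is impossible.

*Step 3: ordering at equal mass fraction.* Let $\tau=\log(M/m)$. Then

$$
\frac{d\varpi}{d\tau}=1+2\varpi-\frac{4\varpi}U\ \ge\ 1+2\varpi-\frac{4\varpi}{\mathcal U(\varpi)} .
$$

The last expression is the rate for the polytrope at the same $\varpi$, and it is positive by Step 1. Both $\varpi$ and $\varpi_*$ vanish at $\tau=0$, so separation of variables gives $\varpi(\tau)\ge\varpi_*(\tau)$.

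Since $\mathcal U$ increases, $U(\tau)\ge U_*(\tau)$. The first of Eqs. (22) then gives $z(\tau)\le z_*(\tau)$ by comparison. At $\tau=0$, this is the statement about the Love number.

*Step 4: ordering at equal weight.* Since $A$ increases,

$$
\zeta(\tau)=\exp\Big(-\int_0^\tau A(z)\,d\tau\Big)\ge\zeta_*(\tau).
$$

If $\zeta(\tau)=\zeta_*(\tau_*)$, it follows that $\tau\ge\tau_*$, and so $z(\tau)\le z_*(\tau)\le z_*(\tau_*)$. Equations (23) and (24) now give $\sigma\ge\sigma_*/f_{\rm m}$. ∎

### C. Realistic range of the index

Reference [12] takes $\gamma\le0.6$ as the realistic range and tabulates $M_0(0.6)=-0.647328$. For every continuous EoS in that range, with any number of segments in any order, Eq. (21) gives

$$
-0.6479\le M_0\le-0.6384 .
$$

The half-width is below 0.48%. The Newtonian identity $\bar Q\bar I^2=\bar\lambda$ [1,11] converts this into 0.95% for $\bar Q$ at fixed $\bar\lambda$, and 1.2% for $\bar Q$ at fixed $\bar I$.

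For $\gamma_*=1/2$, where $M_0(1/2)=-0.640617$, the ratio $\sigma$ can fall below unity by at most 0.22%. Equation (1) allows 8% at the concentration of that polytrope.

## VI. Result for realistic stars and first-order phase transitions

We return to general relativity and express the hypotheses of Result 1 through observables and background quantities.

### A. The surface condition

Condition (b) follows from $C$ and $k_2$ through Eq. (8). For the $1.4M_\odot$ SLy model in Table I of Ref. [18], $(C,k_2)=(0.176,0.0763)$, which gives $z(R)=2.53$. Of the 18 hadronic, hybrid, and quark-matter models in that table, 12 satisfy (b) with $z_0=64/25$. All except PCL2 satisfy it with $z_0=25/9$.

### B. The interior condition

Define

$$
\bar z=1+(z_0-1)e^{\kappa(t-t_0)},\qquad \bar U=\frac32B+\frac{4-\bar z^2-\bar z'}{2\bar z}.
\tag{26}
$$

The function $\bar U$ is positive for $t\le t_0$, so $U<\bar U$ in the exterior.

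*Given (b), condition (c) holds if $U\ge\bar U$ inside some radius and $U\le\bar U$ outside it.* To see this, note that

$$
(z-\bar z)'=-(z+\bar z+2U-3B)(z-\bar z)-2\bar z\,(U-\bar U).
$$

In the inner region, $z\le\bar z$ by comparison. In the outer region, a positive value of $z-\bar z$ would remain positive up to $t_0$, where the difference vanishes by construction.

Given (b), condition (c) also holds with $\kappa=2$ if $(z-1)e^{-2t}$ is nondecreasing inside the star, because $z'\ge2(z-1)$ in the exterior for $z\le3$. The Newtonian $\gamma=1/2$ polytrope is an example. With $\xi=\pi r/R$, it has

$$
z-1=2\xi^2\sum_k\Big[\frac1{a_{1k}^2-\xi^2}-\frac1{a_{2k}^2-\xi^2}\Big],\qquad z(R)=\frac{\pi^2}3-1,
$$

where $a_{1k}<a_{2k}$ are the positive zeros of the spherical Bessel functions $j_1$ and $j_2$.

### C. A criterion for phase transitions

Let $\alpha=z_0-4/z_0$ and $c_s^2=dp/d\epsilon$.

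**Result 3.** *Suppose that (a) and (b) hold, and that the star can be divided into a core in which*

$$
\frac{\epsilon+3p}{\bar\epsilon+3p}\ge\frac{3B-\alpha}{6s}
\tag{27}
$$

*and an envelope in which*

$$
c_s^2\le\frac{2b}{3+\alpha}\,\frac{\epsilon+p}{\epsilon+3p}.
\tag{28}
$$

*Then the star obeys Result 1 with $\kappa=0$. Both regions may contain any finite number of first-order transitions.*

*Proof.* For $\kappa=0$ we have $\bar U=(3B-\alpha)/2$, so Eq. (27) says that $U\ge\bar U$. In the envelope, Eqs. (A2) and (28) give $U'\le U[3s-U-(3+\alpha)/2]$. Also $B'\ge-b^2$. Wherever $U=\bar U$ in the envelope, it follows that

$$
(U-\bar U)'\le-\tfrac32\,b\,(\bar U-b)<0 .
$$

Density jumps only lower $U$. Thus $U-\bar U$ changes sign once, and Sec. VI B applies. ∎

For $z_0=64/25$ and $b\simeq0.2$, Eq. (28) requires $c_s^2\lesssim0.1$ in the low-density layers. The sound speed in the core is unrestricted.

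Now let the density drop by $\Delta\epsilon$ to $\epsilon_+$ at a pressure $p_t$ close to the center, where $s,B\to1$. Just outside the interface, Eq. (27) becomes

$$
\Delta\epsilon\le\frac{3+\alpha}{3-\alpha}\,(\epsilon_++3p_t).
\tag{29}
$$

The prefactor is 1.996 for $z_0=64/25$. This is about four times Seidov's instability threshold $\Delta\epsilon=\frac12(\epsilon_++3p_t)$ [19]. When (a) and the envelope condition hold, a transition can move a star out of the band only by violating Eq. (27) somewhere in the core, or by lowering $k_2$ below the limit set by (b).

## VII. Discussion

The bounds hold without the smallness assumption on the interface constants that underlies Ref. [12]. They also assign no special role to the outermost segment. Each layer enters through its weight in Eq. (13), and it contributes little because $\psi$ stays near unity over a wide range of $z$. General relativity leaves Eq. (12) unchanged, which explains why this Newtonian mechanism survives at neutron-star compactness.

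The results have three limitations.

1. The relativistic band is wider than the scatter of about 1% seen among tabulated EoS. For $\kappa=0$, most of this width is unavoidable. For $\kappa=2$, we do not claim that the constants are close to optimal.
2. Result 1 is conditional. We have checked (b) against published values, but we have not integrated tabulated EoS to test the interior conditions. Soft polytropes such as $\gamma=0.6$ violate (b) and are covered only by Result 2. Stars near the maximum mass can violate (a).
3. The relations involving $\bar Q$ are bounded here only at Newtonian order.

## VIII. Conclusions

Radau's transformation holds exactly for static tides in general relativity. Combined with a comparison argument for frame dragging, it places the I–Love relation between two closed-form curves for every barotropic star in an explicit class. It also gives a sufficient condition for first-order transitions to preserve the relation. At Newtonian order, the single polytrope is the extreme case to within 0.06%, so single-polytrope calculations bound all continuous EoS of greater stiffness. Extending the comparison to second order in the spin would bring the relativistic quadrupole moment under the same control.

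## Appendix A: Reduction of the structure equations

**Background.** Let $E=4\pi r^2\epsilon$ and $P=4\pi r^2p$. Then $Ub=E+3P$ and $2P=B^2-b^2-1$. The Tolman–Oppenheimer–Volkoff equations give

$$
s'=\frac mr-E,\qquad P'=2sP-(E+P)b .
\tag{A1}
$$

Differentiating $sb=m/r+P$ gives $b'=E+3P-Bb$, and hence $B'=2P-b^2$. These are Eqs. (5). Differentiating $U=(E+3P)/b$ gives

$$
U'=U(3B-2b-U)-(E+P)(3+c_s^{-2}).
\tag{A2}
$$

**Tides.** In the variable $t$, the tidal equation [16] is

$$
H''+BH'=\big[6+4b^2-5E-9P-(E+P)c_s^{-2}\big]H .
$$

Let $Y=H'/H$. In $z'=Y'+2B'-U'$, the terms containing $c_s$ cancel, leaving

$$
z'=-Y^2-BY+4+2B^2-3BU+U^2 .
$$

Substituting $Y=z+U-2B$ gives Eq. (6). At a density jump, $Y$ and $U$ change by the same amount according to the standard junction condition [16,20]. Hence $z$ is continuous.

**Rotation.** With $v=d\log\omega/d\log r$, Hartle's equation [15] reads

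$$
sv'=-s^2v(3+v)+(E+P)(4+v).
$$

The regular solution has $v\ge0$. For $y=s(2+v)-2b$, Eq. (A1) gives

$$
y'=2-2s^2+2b^2+s(b-3s)v-s^2v^2=2+(B-4b)y-y^2 .
$$

The function $y$ starts at 2, and $y'=2$ at any zero, so $y$ stays positive. Setting $y=2e^{-\ell}$ gives Eq. (7).

**Exterior.** Here $\omega\propto1-2I/r^3$, so $2I/r^3=v/(3+v)$. This is Eq. (9).

Equations (5) and (6) give $(4B-z)'=-(4B-z)(z+B)$. Both $b^5/(4B-z)$ and the integral in Eq. (8) therefore have derivative $-b^5$, and their difference is constant. At large $r$, $H\propto r^2s^2(1+3\bar\lambda M^5/r^5+\cdots)$, so $4B-z\simeq15\bar\lambda b^5$. This fixes the constant.

## Appendix B: The supersolution and the subsolution

Write $u=b/L$ and $u_0=1/k_+$. Equations (3) and (15) and condition (a) give

$$
0.70\le u_0\le0.77,\qquad u_0\le u\le\tfrac54,\qquad L\le\frac{0.4}u\le\frac47,\qquad 0.48\,b^2\le\beta\le b .
$$

Equation (7) is $\ell'=-3\ell+g(\ell)-\beta+4b$, where

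$$
g(\ell)=2e^{-\ell}-e^\ell-1+3\ell=\tfrac12\ell^2+O(\ell^3).
$$

The third derivative of $g$ is at most $-2\sqrt2$ everywhere, and at least $-3$ on $[0,\log2]$. Hence $dg/d\ell\le\ell-\sqrt2\,\ell^2$ everywhere. On $[0,\log2]$, $g$ is increasing and

$$
\tfrac12\ell^2-\tfrac12\ell^3\le g\le\tfrac12\ell^2-0.47\,\ell^3 .
$$

For a trial function $\tilde\ell=L+\phi(L)-\beta(\frac15+hL)$, define the defect $\mathcal D=-3\tilde\ell+g(\tilde\ell)-\beta+4b-\tilde\ell'$. Equation (10) and $\beta'=2\beta+\beta^2-2b^2$ give

$$
\begin{aligned}
\mathcal D={}&g(\tilde\ell)-\tfrac25b^2+\tfrac15\beta^2-\tfrac12\beta L(1+\phi_L)-3\phi-(4b-3L)\phi_L\\
&+h\big[\beta(2L+4b)+\tfrac32\beta^2L-2b^2L\big],
\end{aligned}
\tag{B1}
$$

where $\phi_L=d\phi/dL$. The slope of $-3\ell+g(\ell)$ is at most $-2\sqrt2$. By comparison, $\ell-\tilde\ell$ has the sign of $\mathcal D$ whenever that sign is fixed.

### 1. The supersolution

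Take $h=0$ and $\phi=aL^2-L^3/6$, where $a=0.47-u_0/2$ lies in $[0.085,0.12]$.

Since $\phi_L\ge-0.08$, the explicit $\beta$ terms in Eq. (B1) are at most $\beta(\beta/5-0.46L)$. This expression is convex in $\beta$, and it is at most $-0.19\,b^2L$ at both endpoints $\beta=0.48b^2$ and $\beta=b$.

Let $d=a-0.096u_0^2$, so that $0<d<0.073$. Then $0\le\ell_+\le L+dL^2<\log2$. On $[L,L+dL^2]$ the slope of $g$ is at most $L$, so $g(\ell_+)\le g(L)+dL^3$. Therefore

$$
\frac{\mathcal D}{L^2}\le\frac12-\frac25u^2-a(8u-3)+L\,(2u-0.19u^2+d-1.47).
$$

At fixed $L$, the $u$ derivative of the right-hand side is at most $-0.56-0.68+8/7<0$. We may thus set $u=u_0$:

$$
\frac{\mathcal D}{L^2}\le(3.6u_0^2-5.26u_0+1.91)+L\,(1.5u_0-0.286u_0^2-1).
$$

The first bracket is convex and negative at both $u_0=0.70$ and $u_0=0.77$. The second is increasing and negative at $0.77$. Hence $\mathcal D<0$.

### 2. The subsolution

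Take $h=1/6$ and $\phi=-L^2/56-0.085L^3$. Since $\ell_-<L$,

$$
g(\ell_-)\ge\tfrac12L^2-\tfrac12L^3-L(L-\ell_-).
$$

In Eq. (B1), drop the $\beta^2$ terms and $-\frac12\beta L\phi_L$, all of which are nonnegative. The remaining $\beta$ terms sum to $\frac16\beta L(4u-2.2-L)$. The last factor is positive, so $\beta$ may be replaced by $0.48b^2$. Using $L\le0.4/u$ in the quartic terms, we obtain

$$
\frac{\mathcal D}{L^2}\ge\Big(\frac54-u\Big)\Big(\frac25u+\frac5{14}\Big)+L\,T(u),
$$

$$
T(u)=0.32u^3-0.51u^2+0.988u-1.028-\frac{0.034}u .
$$

Now $T(5/4)=0.007925>0$, and for $0.7\le u\le5/4$,

$$
T(\tfrac54)-T(u)=\Big(\frac54-u\Big)\Big(0.32u^2-0.11u+0.8505+\frac{0.0272}u\Big)\le\Big(\frac54-u\Big)(0.32u^2+0.82).
$$

Using $L\le0.4/u$ once more gives

$$
\frac{\mathcal D}{L^2}\ge\Big(\frac54-u\Big)\Big(0.272u+\frac5{14}-\frac{0.328}u\Big).
$$

The last factor increases with $u$ and is positive at $u=0.7$. Hence $\mathcal D\ge0$, which completes the proof of Eq. (18).

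## Appendix C: Width of the band

Here $\ell_\pm$ denote the values used in Eq. (19). In the exterior $0.48b^2\le\beta\le b^2/2$, so

$$
\ell_+-\ell_-\le b\,(d_0+d_1b-d_2b^2),\qquad \ell_+\le Kb ,
$$

for any constants that satisfy

$$
d_0\ge k_+-k_-,\qquad d_1\ge ak_+^2+\frac{k_-^2}{56},\qquad d_2\le\frac{k_+^3}6-0.085k_-^3-\frac{k_-}{12},
$$

$$
K\ge k_++\frac{3(ak_+^2-0.096)^2}{2k_+^3}.
$$

Table II lists admissible values.

Equation (9) gives $-\partial_\ell\log\mathcal I=1/(bD)$, where

$$
D=\frac{e^{-\ell}-B+2b}b\cdot\frac{2+(B+b)e^\ell}3\cdot(B+b).
$$

Since $B>2b$, the function $D$ decreases with $\ell$. It therefore suffices to bound it at $\ell=Kb$, with $1.30\le K\le1.43$. The first factor is at least $2-K+\frac12(K^2-1)b-\frac16K^3b^2$. The product of the other two is at least $1+1.76b+2.12b^2+1.24b^3$.

On multiplying, the coefficients of $b,\dots,b^5$ are at least $1.5$, $1.6$, $0.9$, $-0.4$, and $-0.7$. The last three terms have a positive sum for $b\le2/5$. Thus

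$$
\log\frac{\bar I_+}{\bar I_-}\le\frac{d_0+d_1b-d_2b^2}{2-K+1.5b+1.6b^2}.
\tag{C1}
$$

In each row of Table II, the quadratic $2\Delta(2-K+1.5b+1.6b^2)-(d_0+d_1b-d_2b^2)$ has a positive leading coefficient and a negative discriminant. The right-hand side of Eq. (C1) is therefore below $2\Delta$, which proves Eq. (20).

**Table II.** Constants in Eq. (C1).

| $z_0$ | $\kappa$ | $k_-$ | $k_+$ | $d_0$ | $d_1$ | $d_2$ | $K$ | $2\Delta$ |
|---|---|---|---|---|---|---|---|---|
| 64/25 | 2 | 1.27905 | 1.30262 | 0.0236 | 0.1755 | 0.083 | 1.305 | 0.054 |
| 64/25 | 0 | 1.27905 | 1.33278 | 0.0538 | 0.1977 | 0.110 | 1.337 | 0.088 |
| 25/9 | 2 | 1.33235 | 1.36630 | 0.0340 | 0.2260 | 0.113 | 1.372 | 0.076 |
| 25/9 | 0 | 1.33235 | 1.41287 | 0.0806 | 0.2635 | 0.157 | 1.423 | 0.144 |
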